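\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\End}{{\rm End}}
\newcommand{\ricden}{{\bf Ric}}
\newcommand{\ricfun}{\mathcal{R}ic}
\newcommand{\lap}{\triangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}

\title{Ricci Curvature and Its Flows on Noncommutative Tori beyond Dimension Two}
\author{Claude}
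\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove long time existence theorems for gradient flows defined by the spectral Ricci functional on higher dimensional noncommutative tori. They rest on the fact that almost every noncommutative $m$-torus has the Sobolev embedding $H^s\subset L^\infty$ of a manifold of dimension $m/2$. In dimension three we compute the total Ricci curvature of the modular de Rham spectral triple in closed form, and show that for almost every deformation matrix its gradient flow takes every conformally flat metric to a flat one. For inner fluctuations of a flat metric, the Ricci density is the Yang--Mills curvature. We show that on almost every noncommutative torus of dimension at most seven this curvature cannot concentrate: the flow is regular for all time, the critical points of bounded rank and energy form a compact set, and every projective module carries a minimizer. The compactness fails from dimension eight on.
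\end{abstract}

\tableofcontents
\allowdisplaybreaks

\section{Introduction}
In Connes' noncommutative geometry, curvature is read off from heat traces. For a Laplacian $P$ on a space of dimension $m$ and an element $f$ of the algebra of coordinates, one expands
\[
\Tr(fe^{-tP})\sim\sum_{n\ge0}a_n(f,P)\,t^{\frac{n-m}2},\qquad t\to0^+,
\]
and $a_2$ takes the place of the scalar curvature. Floricel, Ghorbanpour and Khalkhali \cite{FGK} reached the Ricci curvature in the same way, by comparing the Laplacians $\lap_0$ on functions and $\lap_1$ on one forms. Their Ricci functional is
\begin{equation}\label{ricfun}
\ricfun(X)=a_2(\tr(X),\lap_0)-a_2(X,\lap_1),
\end{equation}
where $X$ is an endomorphism of the one forms. They computed its density on the conformally flat noncommutative two torus. They then asked what happens in higher dimensions, and whether \eqref{ricfun} leads to an analogue of the Ricci flow.

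We take the two questions together and study the long time behaviour of flows derived from \eqref{ricfun} in dimensions above two. These flows are parabolic systems with operator coefficients. The regularity theory of scalar equations does not apply to them, there are no small balls in which to localize, and their energies scale too weakly to exclude singularities by the usual Sobolev inequalities.

The last difficulty disappears on almost every noncommutative torus $A_\Theta$. We prove (Theorem \ref{bernstein}) that for almost every $\Theta$ a trigonometric polynomial $a$ of degree $N\geq2$ satisfies
\[
\|a\|\le C\,N^{m/4}(\log N)^{1/2}\,\|a\|_2 .
\]
The exponent $m/4$ is optimal, and is half of the classical one. In effect the critical dimension of an energy is doubled. We apply this to two standard ways of curving a flat noncommutative torus.

The first is a conformal change of metric $g\mapsto w^2g$ by a positive invertible element $w$. For the modular de Rham spectral triple in dimension three, we find that the total Ricci curvature is (Proposition \ref{total})
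\[
(4\pi)^{3/2}\,\ricfun({\rm I}_3)=2\sum_j\varphi\big(\partial_jw\;w^{-1}\,\partial_jw\big).
\]
Its first variation is a modular form of the Ricci functional itself. Our first main result, Theorem \ref{mainA}, says that for almost every $\Theta$ the gradient flow of this quantity exists for all time, from any initial metric, and converges exponentially to a flat metric.

The second is an inner fluctuation of the metric \cite{Connes96}, that is, the choice of a projective module with a connection. The Ricci density $\ricden$ is then the curvature of the connection, and $\|\ricden\|_2^2$ is the Yang--Mills functional of Connes and Rieffel \cite{CR}. Our second main result, Theorem \ref{mainB}, says that for $m\le7$ and almost every $\Theta$ its gradient flow has bounded curvature for all time, and its critical points satisfy
\[
\|\ricden\|\le C\big(1+\|\ricden\|_2^{16}\big).
\]
It follows that the critical points of bounded rank and energy form a compact set, and that the minimum is attained on every projective module. For $m\ge8$ the estimate and the compactness both fail (Theorem \ref{mainC}). The proofs of the main results occupy the last two sections, \S\ref{proofA} and \S\ref{proofB}.

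The second result has no classical counterpart. On manifolds, curvature concentrates at points in dimension four \cite{Uh,Waldron} and along sets of codimension four in higher dimensions \cite{Tian}, where the flow can also blow up in finite time \cite{Naito}. This loss of compactness is the main obstacle in higher dimensional gauge theory \cite{DT}. On almost every noncommutative torus of dimension six or seven, the moduli spaces of Hermitian--Einstein connections and of $G_2$-instantons are compact as they stand.

Some questions remain open. The flow of Theorem \ref{mainA} stays in a conformal class, so it is the analogue of the trace part of Hamilton's equation, the Yamabe flow. We do not treat a flow of general metrics. We also do not know whether Theorem \ref{mainA} holds for every $\Theta$, or whether minimizers always exist when $m\ge8$.

The study of curvature on noncommutative tori goes back to the Gauss--Bonnet theorem of Connes and Tretkoff \cite{CT} and the scalar curvature formulas of \cite{CM,FK13}. Ricci flows in dimension two were proposed in \cite{BM,CM}, and we follow Connes and Moscovici in defining a flow as the gradient of a spectral invariant. The Einstein--Hilbert action of four tori was studied in \cite{FK15}. The local Ricci density in dimension three was computed by Dong, Ghorbanpour and Khalkhali \cite{DGK}. The Yang--Mills problem was solved for two tori in \cite{CR}, and in higher dimensions for modules with constant curvature or integrable connections in \cite{AS,NSv}; instantons on four tori were studied in \cite{ANS}. Sobolev and Bernstein inequalities on noncommutative tori, with the classical exponents, are proved in \cite{XXY,RST,STTZ}. The idea that noncommutativity can prevent concentration is due to Nekrasov and Schwarz \cite{NS} in the case of instantons on $\R^4_\theta$. McDonald \cite{McD} used the inclusion $L^2\subset L^\infty$ on such spaces to study nonlinear equations. That inclusion is false on a noncommutative torus, which has projections of arbitrarily small trace when $\Theta$ is irrational. Theorem \ref{bernstein} is what takes its place.

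\section{Noncommutative tori}
In this section we fix the notation and prove the inequality on which the rest of the paper depends.

\subsection{The noncommutative torus $A_\Theta$}
Let $\Theta$ be a real skew symmetric $m\times m$ matrix, $m\ge3$. The $C^*$-algebra $A_\Theta$ is generated universally by unitaries $U^k$, $k\in\Z^m$, with
\[
U^kU^l=e^{\pi i\,k\cdot\Theta l}\,U^{k+l}.
\]
The group $\R^m$ acts by $\alpha_x(U^k)=e^{2\pi ik\cdot x}U^k$. The algebra $\A$ of smooth elements consists of the series $\sum a_kU^k$ with rapidly decreasing coefficients. Bounded subsets of this Fr\'echet space are relatively compact. The canonical trace is $\varphi(\sum a_kU^k)=a_0$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the $L^p$ norms of $\varphi$.

Fix a Euclidean metric on $\R^m$ for which $\Z^m$ has covolume one, and an orthonormal basis. Let $\partial_j$ be the generator of $\alpha$ along the $j$th basis vector, and put $\lap=-\sum\partial_j^2$. Constants $c,C>0$ may depend on $\Theta$ and on the metric.

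If $w=w^*\in\A$ and $f(a,b)$ is a function on the square of its spectrum, then $f_w$ denotes $f$ evaluated at the left and right multiplications by $w$ on $L^2(\A)$. When $f$ is smooth near that square, we can write
\begin{equation}\label{doi}
f_w(X)=\iint\hat f(\sigma,\tau)\,e^{i\sigma w}Xe^{i\tau w}\,d\sigma\,d\tau
\end{equation}
with a Schwartz function $\hat f$. We shall use the maximum principle in the following form.

\begin{lemma}\label{maxprinciple}
Let $Q_t$ be a $C^1$ path of selfadjoint elements of a unital $C^*$-algebra, and let $\lambda(t)$ be the top of the spectrum of $Q_t$. Fix $t$ and a state $\omega$ with $\omega(Q_t)=\lambda(t)$. Then:
\begin{enumerate}
\item[(i)] $\omega(f(Q_t)X)=\omega(Xf(Q_t))=f(\lambda(t))\,\omega(X)$ for all $X$ and all continuous $f$;
\item[(ii)] $\omega(\partial^2Q_t)\le0$ whenever $\partial$ generates a group of automorphisms $\beta_s$ for which $Q_t$ is smooth;
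\item[(iii)] the upper left Dini derivative of $\lambda$ at $t$ is at most $\omega(\dot Q_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The state vanishes on the positive element $\lambda(t)-Q_t$, so (i) follows from the Cauchy--Schwarz inequality. The function $\omega(\beta_sQ_t)$ has a maximum at $s=0$, which gives (ii). Finally, $\lambda(t)-\lambda(t-h)\le\omega(Q_t-Q_{t-h})$.
\end{proof}

\subsection{The Bernstein inequality}
With $|k|$ the standard norm on $\Z^m$, put
\[
\kappa(N)=\sup\Big\{\|a\|^2:\ a=\sum_{|k|\le N}a_kU^k,\ \|a\|_2=1\Big\}.
\]
For $\Theta=0$ this is the number of lattice points in a ball, which is of order $N^m$.

\begin{theorem}\label{bernstein}
For Lebesgue almost every $\Theta$ there is a constant $C$ such that $\kappa(N)\le CN^{m/2}\log N$ for all $N\ge2$.
\end{theorem}
\begin{proof}
We double the representation and then square, as in Weyl's estimate for exponential sums. Represent $A_\Theta$ faithfully on a Hilbert space, and put
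\[
V^k=U^k\otimes U^{-k},\qquad Y=\sum_ke^{-\pi|k|^2/N^2}\,V^k=Y^*.
\]
For unit vectors $\xi,\eta$ we have
\[
\sum_ke^{-\pi|k|^2/N^2}|(U^k\xi,\eta)|^2=\big(Y(\xi\otimes\eta),\eta\otimes\xi\big)\le\|Y\|.
\]
The Cauchy--Schwarz inequality therefore gives $\kappa(N)\le e^\pi\|Y\|$. Since $V^nV^{k-n}=e^{2\pi i\,n\cdot\Theta k}V^k$,
\[
Y^2=\sum_ke^{-\pi|k|^2/2N^2}\Big(\sum_ne^{-2\pi|n-k/2|^2/N^2}e^{2\pi i\,n\cdot\Theta k}\Big)V^k.
\]
By Poisson summation, the absolute value of the inner sum is at most
\begin{equation}\label{poisson}
\Big(\frac{N^2}2\Big)^{m/2}\sum_{l\in\Z^m}e^{-\pi N^2|\Theta k-l|^2/2}=\sum_ne^{-2\pi|n|^2/N^2}e^{2\pi i\,n\cdot\Theta k}.
\end{equation}
Hence
\[
\|Y\|^2\le S_N(\Theta):=\sum_{k,n}e^{-\pi|k|^2/2N^2-2\pi|n|^2/N^2}\,e^{2\pi i\,n\cdot\Theta k}.
\]

The function $S_N$ is positive and periodic in the entries $\Theta_{ij}$, $i<j$. Its average retains only the terms with $n\wedge k=0$. A nonzero pair of this kind has the form $(n,k)=(al,bl)$, with $0\ne l\in\Z^m$ and $0\ne(a,b)\in\Z^2$. Since $\sum_{l\ne0}e^{-|l|^2/R^2}\le CR^m$ for every $R>0$, the average is at most
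\[
1+C\sum_{(a,b)\ne0}\frac{N^m}{(a^2+b^2)^{m/2}}\le CN^m .
\]
By the Markov inequality and the Borel--Cantelli lemma, almost every $\Theta$ satisfies $S_{2^j}(\Theta)\le j^22^{jm}$ for all large $j$. As $\kappa$ is increasing, the theorem follows.
\end{proof}

\begin{definition}
The matrix $\Theta$ is {\it generic} if $\kappa(N)=O(N^{m/2+\epsilon})$ for every $\epsilon>0$.
\end{definition}

A dyadic decomposition shows that, for generic $\Theta$, the Sobolev space $H^s$ embeds in $A_\Theta$ as soon as $s>m/4$.

\begin{remark}
An explicit sufficient condition for genericity is that ${\rm dist}(\Theta k,\Z^m)\ge c_\epsilon|k|^{-1-\epsilon}$ for all $k\ne0$ and $\epsilon>0$. In that case the points $(k/N,N(\Theta k-l))$ are $cN^{-\epsilon}$-separated, and the left side of \eqref{poisson} gives $S_N=O(N^{m+2m\epsilon})$.
\end{remark}

\section{The Ricci functional in higher dimensions}
We now describe the two families of metrics, identify their Ricci curvature, and state the main results.

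\subsection{The modular de Rham spectral triple of the three torus}
Let $m=3$ and $w=e^{-h/2}$, where $h=h^*\in\A$ is the dilaton. Following \cite{FGK,DGK}, the metric $w^2g$ is implemented by weighting the inner product of $j$-forms by $w^{3-2j}$. After transport to the flat Hilbert spaces, the first two differentials and the Laplacians are
\[
D_0=w^{1/2}d\,w^{-3/2},\quad D_1=w^{-1/2}d\,w^{-1/2},\qquad \lap_0=D_0^*D_0,\quad\lap_1=D_0D_0^*+D_1^*D_1.
\]
Here $d$ is the flat exterior derivative and $w$ acts by left multiplication. The Laplacians have positive principal symbol $w^{-2}|\xi|^2$. Connes' pseudodifferential calculus \cite{Connes80} gives their heat expansions, locally uniformly in $w$, with $a_2(X,\lap_j)=\varphi(\tr(Xc_2(\lap_j)))$; see \cite[\S4]{FGK} and \cite{DGK}.

\begin{definition}
The {\it total Ricci curvature} of $w$ is
\[
\cS(w)=(4\pi)^{3/2}\,\ricfun({\rm I}_3)=(4\pi)^{3/2}\big(3a_2(1,\lap_0)-a_2({\rm I}_3,\lap_1)\big).
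\]
\end{definition}

For $\Theta=0$ this is the integral of the scalar curvature. In dimension three its variation is again of the form \eqref{ricfun}.

\begin{lemma}\label{variation}
For a smooth variation of $w$, put $f_1=w^{-1/2}\dot w\,w^{-1/2}$ and $f_0=wf_1w^{-1}+f_1+w^{-1}f_1w$. Then
\[
\dot\cS=(4\pi)^{3/2}\big(a_2(f_0,\lap_0)-a_2(f_1{\rm I}_3,\lap_1)\big).
\]
\end{lemma}
\begin{proof}
The logarithmic variations $G^{-1/2}\dot G\,G^{-1/2}$ of the weights $G=w^3,w,w^{-1}$ are $f_0,f_1,-f_1$. The operator $K=*D_1$ is selfadjoint and commutes with $\lap_1$, and $K^2=D_1^*D_1$. Put
\[
x=t\,\Tr(f_0\lap_0e^{-t\lap_0}),\quad y=t\,\Tr(f_1D_0D_0^*e^{-t\lap_1}),\quad z=t\,\Tr(f_1K^2e^{-t\lap_1}).
\]
By Duhamel's formula and the trace property, the variation of $\Tr(e^{-t\lap_0})$ is $x-y$, and that of $\Tr(e^{-t\lap_1})$ is $x-y+2z$. The variation of $3\Tr(e^{-t\lap_0})-\Tr(e^{-t\lap_1})$ is therefore
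\[
2(x-y-z)=-2t\frac d{dt}\Big(\Tr(f_0e^{-t\lap_0})-\Tr(f_1e^{-t\lap_1})\Big).
\]
Now compare the coefficients of $t^{-1/2}$.
\end{proof}

Thus $\dot\cS$ is the Ricci functional of $X=f_1{\rm I}_3$, with the matrix trace $3f_1$ replaced by its modular version $f_0$. The next formula is computed in \S\ref{computation}.

\begin{proposition}\label{total}
For every $\Theta$,
\[
\cS(w)=2\sum_j\varphi\big(\partial_jw\;w^{-1}\,\partial_jw\big).
\]
\end{proposition}

Differentiating this formula gives $\dot\cS=\varphi(\dot w\,\cG(w))$, where $\{\cdot,\cdot\}$ is the anticommutator and
\begin{equation}\label{gradient}
\cG(w)=2\sum_j\Big(-\{w^{-1},\partial_j^2w\}+\{w^{-1}\partial_jw\,w^{-1},\partial_jw\}-w^{-1}(\partial_jw)^2w^{-1}\Big).
\end{equation}
To define a gradient flow one needs an inner product on the variations of $w$, and this involves an ordering of factors. We allow any ordering. Let $M$ be a smooth, positive, symmetric function on $(0,\infty)^2$, and consider
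\begin{equation}\label{flowA}
\partial_tw=-M_w\big(\cG(w)\big).
\end{equation}
If $M(a,a)=1/2a$, for instance if $M(a,b)=1/(2\sqrt{ab})$, then for $\Theta=0$ this is the equation $\partial_tg=-Rg$.

\begin{theorem}\label{mainA}
Let $m=3$ and let $\Theta$ be generic. For every positive invertible $w_0\in\A$, the flow \eqref{flowA} has a unique smooth solution on $[0,\infty)$ with $w(0)=w_0$. The spectrum of $w(t)$ stays in the convex hull of the spectrum of $w_0$. As $t\to\infty$, $w(t)$ converges exponentially, in every seminorm of $\A$, to a positive scalar.
\end{theorem}

\begin{remark}
For $\Theta=0$ the conclusion is contained in Ye's theorem on the Yamabe flow \cite{Ye}, whose proof uses estimates for scalar equations. The reason for regularity here is different. Since $(\sqrt a+\sqrt b)^{-2}\le(a+b)/8ab$, we have $8\sum_j\|\partial_jw^{1/2}\|_2^2\le\cS(w)$. For generic $\Theta$ the embedding $H^1\subset A_\Theta$ then gives
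\[
\|w\|\le C\big(\varphi(w^3)^{1/3}+\cS(w)\big).
\]
So volume and total curvature bound the conformal factor in operator norm. On the ordinary torus, spherical bubbles violate this inequality.
\end{remark}

\subsection{Inner fluctuations of the flat metric}
Let $m\ge3$ be arbitrary, and let $E=q\A^n$ be a finitely generated projective right module with its $\A$-valued inner product $\langle\cdot,\cdot\rangle$. The algebra $B=\End_\A(E)=qM_n(\A)q$ carries the trace $\Tr\otimes\varphi$, which we also denote by $\varphi$. The rank of $E$ is $\rk\,E=\varphi(q)$. Let $H$ be the Hilbert space completion of $E$ for the norm $\|\xi\|_2^2=\varphi\langle\xi,\xi\rangle$.

A connection is a family of maps $\nabla_j:E\to E$ with
\[
\nabla_j(\xi a)=(\nabla_j\xi)a+\xi\,\partial_ja,\qquad \partial_j\langle\xi,\eta\rangle=\langle\nabla_j\xi,\eta\rangle+\langle\xi,\nabla_j\eta\rangle.
\]
Its curvature is $F_{jk}=[\nabla_j,\nabla_k]\in B$. The connection acts on $B$ by commutators. We write $\nabla^lF$ for the tensor of $l$th covariant derivatives. For a tensor with components $X_I\in B$, its norm is $\|\sum X_I^*X_I\|^{1/2}$.

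The pair $(E,\nabla)$ turns the flat de Rham spectral triple into the triple $(B,H\otimes\bigwedge^\bullet\mathbb{C}^m,d_\nabla+d_\nabla^*)$. Let $\lap_0$ and $\lap_1$ be the restrictions of $d_\nabla d_\nabla^*+d_\nabla^*d_\nabla$ to degrees zero and one.

\begin{lemma}
For $X\in M_m(B)$ we have $\ricfun(X)=(4\pi)^{-m/2}\varphi(\tr(X\ricden))$, where $\ricden_{kj}=F_{jk}$.
\end{lemma}
\begin{proof}
Directly from the definitions, $(\lap_1\xi)_k=\lap_0\xi_k+\sum_jF_{jk}\xi_j$. Hence $\lap_1=\lap_0\otimes{\rm I}_m+\ricden$. In the symbol $b_0+b_1+b_2+\cdots$ of the resolvent, the term $\ricden$ leaves $b_0$ and $b_1$ unchanged and adds $-b_0\ricden\,b_0$ to $b_2$. Since $b_0$ is scalar, this adds $-(4\pi)^{-m/2}\ricden$ to the density $c_2$.
\end{proof}

The Ricci density is now purely skew symmetric. Its energy is
\[
\cY(\nabla)=\|\ricden\|_2^2=\sum_{j,k}\varphi(F_{jk}^*F_{jk}),
\]
and the gradient flow of $\cY/4$ moves the connection by the divergence of the Ricci density:
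\begin{equation}\label{flowB}
\partial_t\nabla_k=\sum_j[\nabla_j,F_{jk}].
\end{equation}
Stationary solutions are called Yang--Mills connections. We say that $(E_n,\nabla^{(n)})$ converges to $(E,\nabla)$ if, for large $n$, there are unitary module isomorphisms $u_n:E_n\to E$ such that $u_n\nabla^{(n)}u_n^*-\nabla\to0$ in the Fr\'echet topology of $B$.

\begin{theorem}\label{mainB}
Let $3\le m\le7$ and let $\Theta$ be generic.
\begin{enumerate}
\item[(i)] Every connection is the initial value of a smooth solution of \eqref{flowB} on $[0,\infty)$, along which each norm $\|\nabla^lF\|$ is bounded. Every sequence of times tending to infinity has a subsequence along which the solution converges to a Yang--Mills connection.
\item[(ii)] Every Yang--Mills connection satisfies $\|F\|\le C(1+\cY^8)$, with $C$ independent of the module. Every sequence of Yang--Mills pairs $(E_n,\nabla^{(n)})$ of bounded rank and energy has a convergent subsequence.
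\item[(iii)] On every module, $\cY$ attains its infimum. For each $R$, only finitely many modules of rank at most $R$, up to isomorphism, carry a connection with $\cY\le R$.
\end{enumerate}
\end{theorem}

The range of dimensions is sharp.

\begin{theorem}\label{mainC}
Let $m\ge8$. For almost every $\Theta$ there are nonzero modules $E_n$ with Yang--Mills connections such that $\rk\,E_n\to0$, $\cY\to0$ and $\|F\|\to\infty$. In particular, both assertions of Theorem \ref{mainB}(ii) fail, and so does the finiteness in (iii).
\end{theorem}

Let $\Omega$ be a constant form of degree $m-4$, and put $F^0=F-\varphi(F)/\rk\,E$. A connection is an $\Omega$-instanton if $*F^0=-\Omega\wedge F^0$. For the K\"ahler form in dimension six these are the projectively Hermitian--Einstein connections. For the $G_2$ three form in dimension seven they are the $G_2$-instantons.

\begin{corollary}
Let $4\le m\le7$ and let $\Theta$ be generic. On every module, the space of $\Omega$-instantons modulo unitary equivalence is compact.
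\end{corollary}
\begin{proof}
An $\Omega$-instanton is Yang--Mills, by the Bianchi identity. Its energy is determined by $\rk\,E$, $\varphi(F)$ and $\Omega\wedge\varphi(F\wedge F)$, which depend only on the Chern character of $E$ \cite{Connes80}. The equation is preserved under limits, so Theorem \ref{mainB}(ii) applies.
\end{proof}

\begin{remark}
For $\Theta=0$ and $m=6$, both assertions of Theorem \ref{mainB}(iii) are false. Take a rank three bundle on $S^6$ with nonzero third Chern class, and pull it back by collapsing the complement of a ball of radius $\rho$. This gives connections with $\cY=O(\rho^2)$ on a fixed bundle that has no flat connection, and there are infinitely many such bundles. Taking the product with a circle gives examples for $m=7$.
\end{remark}

\section{The flow on the noncommutative three torus}\label{proofA}
In this section we prove Proposition \ref{total} and Theorem \ref{mainA}.

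\subsection{Computation of the total Ricci curvature}\label{computation}
We first determine the shape of $\cS$, and then identify the one unknown function by a linear computation.

Let $b_2$ be the term of order $-4$ in the symbol of $(\lap_j+1)^{-1}$. The Laplace transform of $t^{-1/2}$ at $1$ is $\sqrt\pi$, so homogeneity gives
\begin{equation}\label{c2}
(4\pi)^{3/2}c_2(\lap_j)=8\pi\int b_2(\xi)\,\frac{d\xi}{(2\pi)^3}.
\end{equation}
The recursion for $b_2$ writes it as a sum of terms $g_0\,\partial_i\partial_lw\,g_1$ and $g_0\,\partial_iw\,g_1\,\partial_lw\,g_2$, or integrals of such terms, where the $g$'s are functions of $w$ and $\xi$. After taking the matrix trace and integrating in $\xi$, rotation invariance leaves only the contraction $i=l$. Apply $\varphi$, and use its trace property and the identity $\varphi(g(w)\partial_i^2w)=-\varphi(\partial_i(g(w))\,\partial_iw)$. This gives
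\begin{equation}\label{shape}
\cS(w)=\sum_i\varphi\big(\partial_iw\;\Gamma_w(\partial_iw)\big)
\end{equation}
for a continuous symmetric function $\Gamma(a,b)$. The derivation does not involve $\Theta$. It applies with the same $\Gamma$ to matrices over $\A$, and so does the proof of Lemma \ref{variation}.

We may therefore compute $\Gamma$ with $\Theta=0$ and the $2\times2$ matrix function
\[
w=\begin{pmatrix}a&\epsilon e^{ip\cdot x}\\ \epsilon e^{-ip\cdot x}&b\end{pmatrix},
\]
where $p\neq0$ is a frequency of the torus. By \eqref{shape},
\begin{equation}\label{hessian}
\frac{d\cS}{d\epsilon}=4\epsilon|p|^2\,\Gamma(a,b)+o(\epsilon).
\end{equation}
To evaluate the same derivative by Lemma \ref{variation}, we need the densities only to first order in $\epsilon$. Put $s=a+b$, $e_0=3/2$ and $e_1=1/2$. Then
\[
(\lap_j+1)^{-1}=w^{e_j}(L_j+w^2)^{-1}w^{2-e_j},
\]
where
\[
L_0=w^{-1}d^*w\,d,\qquad L_1=w^2d\,w^{-3}d^*w+w\,d^*w^{-1}d.
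\]
At $\epsilon=0$, both $L_0$ and $L_1$ are the flat Laplacian. Let $\epsilon e^{ip\cdot x}V_j(\xi)$ be the first order part of the $(1,2)$ entry of the symbol of $L_j+w^2$, traced over the form indices. With $\xi'=\xi+p$, the product rule gives
\begin{align*}
V_0&=s+\frac{p\cdot\xi}a,\\
V_1&=3s+\Big(\frac{s|\xi|^2}{b^2}-\frac{a^2+ab+b^2}{ab^2}\,\xi\cdot\xi'+\frac{|\xi'|^2}a\Big)+\frac2b\big(|\xi|^2-\xi\cdot\xi'\big)\\
&=3s+\frac{b^2-3ab-a^2}{ab^2}\,p\cdot\xi+\frac{|p|^2}a .
\end{align*}
The corresponding first order part of the symbol of $(L_j+w^2)^{-1}$ is $-\epsilon e^{ip\cdot x}V_jG$, where $G=(|\xi'|^2+a^2)^{-1}(|\xi|^2+b^2)^{-1}$. Its contribution to $b_2$ is its Taylor term of degree two in $p$, which we denote by $[\,\cdot\,]_2$. Elementary integration gives
\[
4\pi\!\int\!\big[\,|p|^2G\big]_2\frac{d\xi}{(2\pi)^3}=\frac{|p|^2}s,\qquad
4\pi\!\int\![G]_2\frac{d\xi}{(2\pi)^3}=-\frac{|p|^2}{3s^3},
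\]
\[
4\pi\!\int\![\,p\cdot\xi\,G]_2\frac{d\xi}{(2\pi)^3}=-\frac{(a+2b)|p|^2}{3s^2}.
\]
By \eqref{c2}, the $(1,2)$ entry of $(4\pi)^{3/2}\tr\,c_2(\lap_j)$ is $\epsilon e^{ip\cdot x}|p|^2\gamma_j+O(\epsilon^2)$, where
\begin{align*}
\gamma_0&=2a^{3/2}b^{1/2}\Big(\frac1{3s^2}+\frac{a+2b}{3as^2}\Big)=\frac{4\sqrt{ab}}{3s},\\
\gamma_1&=2a^{1/2}b^{3/2}\Big(\frac1{s^2}+\frac{(b^2-3ab-a^2)(a+2b)}{3ab^2s^2}-\frac1{as}\Big)=-\frac{2(a^2+4ab+b^2)}{3s\sqrt{ab}}.
\end{align*}
The $(2,1)$ entry is its conjugate. Lemma \ref{variation} now yields
\[
\frac{d\cS}{d\epsilon}=2\epsilon|p|^2\Big(\frac{a^2+ab+b^2}{(ab)^{3/2}}\,\gamma_0-\frac{\gamma_1}{\sqrt{ab}}\Big)+O(\epsilon^2)=4\epsilon|p|^2\,\frac s{ab}+O(\epsilon^2).
\]
Comparison with \eqref{hessian} shows that $\Gamma(a,b)=a^{-1}+b^{-1}$. This proves Proposition \ref{total}.\qed

\subsection{A priori estimates}
\begin{lemma}\label{barrier}
Along a smooth solution of \eqref{flowA}, the quantities $\|w\|$, $\|w^{-1}\|$ and $\cS(w)$ are nonincreasing.
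\end{lemma}
\begin{proof}
We have $\dot\cS=-\varphi(\cG\,M_w(\cG))\le0$. Let $a$ be the top or the bottom of the spectrum of $w$, and let $\omega$ be a state with $\omega(w)=a$. Write $X_j=\partial_jw$. By Lemma \ref{maxprinciple}(i), \eqref{doi} and \eqref{gradient},
\[
\omega(\dot w)=\frac{4M(a,a)}a\sum_j\Big(\omega(\partial_j^2w)-\omega(X_jw^{-1}X_j)+\frac1{2a}\,\omega(X_j^2)\Big).
\]
At the top of the spectrum, $\omega(\partial_j^2w)\le0$ and $w^{-1}\ge a^{-1}$. Hence $\omega(\dot w)\le0$. At the bottom, Lemma \ref{maxprinciple}(ii) applied to $w^{-1}$ gives
\[
0\ge\omega(\partial_j^2(w^{-1}))=a^{-2}\,\omega\big(2X_jw^{-1}X_j-\partial_j^2w\big),
\]
and hence $\omega(\dot w)\ge0$. We conclude by Lemma \ref{maxprinciple}(iii), applied to $w$ and to $-w$.
\end{proof}

Put $y_n=\|\lap^{n/2}w\|_2$, the $L^2$ norm of the tensor of $n$th derivatives of $w$. Genericity enters in the next lemma.

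\begin{lemma}\label{energy}
Let $\Theta$ be generic. For every $n\ge1$, a smooth solution of \eqref{flowA} satisfies
\[
\frac d{dt}\,y_n^2\le-c\,y_{n+1}^2+C,
\]
with $c$ and $C$ depending only on $n$, $M$ and upper bounds for $\|w\|$, $\|w^{-1}\|$ and $y_1$.
\end{lemma}
\begin{proof}
Put $K=n+1$. The equation has the form $\dot w=-P_w(\lap w)$ plus terms quadratic in the $\partial_jw$, where $P(a,b)=2M(a,b)(a^{-1}+b^{-1})$. The operator $P_w$ is bounded below on $L^2(\A)$ by a positive constant.

Differentiate the equation $n-1$ times, using \eqref{doi} and Duhamel's formula for the derivatives of $e^{i\sigma w}$. Apart from $-P_w(\partial^{n-1}\lap w)$, each term is a convergent integral of products of bounded functions of $w$ with factors $\partial^{j_1}w,\dots,\partial^{j_l}w$. Here $l\ge2$, $j_i\ge1$ and $\sum j_i=K$. Pairing with $\partial^{n-1}\lap w$ and using H\"older's inequality, we get
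\begin{equation}\label{holder}
\frac d{dt}\,y_n^2\le-c\,y_K^2+Cy_K\sum\prod_{i=1}^l\|\partial^{j_i}w\|_{2K/j_i}.
\end{equation}

For $N=1,2,4,\dots$, let $w_N$ be the part of the Fourier series of $w$ with $N/2<|k|\le N$. Since $\kappa(N)\le CN^{8/5}$ and $y_1$ is bounded,
\[
\|\partial^jw_N\|\le CN^{4/5}\|\partial^jw_N\|_2\le CN^{j-1/5},\qquad \|\partial^jw_N\|_2\le CN^{j-K}y_K.
\]
For $1\le j<K$, the inequality $\|x\|_p\le\|x\|^{1-2/p}\|x\|_2^{2/p}$ gives
\[
\|\partial^jw_N\|_{2K/j}\le CN^{-\frac15(1-j/K)}\,y_K^{j/K}.
\]
Sum this bound over the large values of $N$, and use the operator norm bound for the remaining ones. For every $\epsilon>0$ we obtain $\|\partial^jw\|_{2K/j}\le\epsilon y_K^{j/K}+C_\epsilon$. By Young's inequality, the sum in \eqref{holder} is then at most $C\epsilon y_K+C'_\epsilon$. Choosing $\epsilon$ small proves the lemma.
\end{proof}

\subsection{Existence and convergence}
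We can now prove Theorem \ref{mainA}. Let $\Pi_N$ be the projection on the frequencies $|k|\le N$, and solve the ordinary differential equation $\dot w=-\Pi_NM_w(\cG(w))$ with $w(0)=\Pi_Nw_0$, for large $N$. The proof of Lemma \ref{energy} applies to it unchanged. As long as $w$ stays close to $w_0$ in operator norm and in $H^1$, all the $y_n$ are bounded independently of $N$, and hence so are all seminorms of $\dot w$. This therefore remains true on a time interval independent of $N$. The Arzel\`a--Ascoli theorem gives a smooth local solution of \eqref{flowA}.

The difference $z$ of two smooth solutions satisfies
\[
\frac d{dt}\|z\|_2^2\le-c\|\partial z\|_2^2+C\|z\|_2\|\partial z\|_2+C\|z\|_2^2,
\]
by \eqref{doi} and an integration by parts. So the solution is unique.

By Lemma \ref{barrier} and Proposition \ref{total}, $\|w\|$, $\|w^{-1}\|$ and $y_1$ are bounded in terms of $w_0$. Since $y_{n+1}\ge cy_n$, Lemma \ref{energy} bounds every $y_n$ uniformly in time. The solution therefore extends to $[0,\infty)$.

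The functional $\cS$ is homogeneous of degree one, so $\varphi(w\cG)=\cS$. Its derivative in the direction $1$ is $\varphi(\cG)=-2\sum_j\|w^{-1}\partial_jw\|_2^2\le0$. By the Poincar\'e inequality,
\[
\cS\le\varphi\big((w-\varphi(w))\,\cG\big)\le Cy_1\|\cG\|_2\le C\,\cS^{1/2}\|\cG\|_2.
\]
Hence $\dot\cS\le-c\|\cG\|_2^2\le-c'\cS$, and $y_1$ decays exponentially. Interpolation with the uniform bounds shows that every $y_n$ decays exponentially, and then so does $\dot w$. Thus $w$ converges exponentially in $\A$ to a scalar, which is positive by Lemma \ref{barrier}.\qed

\section{Curvature estimates for inner fluctuations}\label{proofB}
To prove Theorem \ref{mainB} we need the Bernstein inequality for endomorphisms of a module with connection. The classical tools for this, local trivializations and the pointwise trace, do not exist here. We replace them by a frame built from parallel transport.

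\subsection{Frames and the covariant Bernstein inequality}\label{frames}
For $x\in\R^m$, let $\nabla_x$ be the covariant derivative along $x$. It is a bounded perturbation of $q\partial_xq$. The unitary $W_x=\exp\nabla_x$ on $H$ preserves $E$, and $W_x(\xi a)=(W_x\xi)\alpha_x(a)$. Differentiating $W_{tx}W_{ty}W_{(1-t)(x+y)}$ in $t$ gives
\begin{equation}\label{holonomy}
\|W_xW_y-W_{x+y}\|\le\tfrac12\|[\nabla_x,\nabla_y]\|\le C|x||y|\,\|F\|.
\end{equation}
The elliptic operator $\lap_0=-\sum\nabla_j^2$ has an orthonormal basis of eigenvectors $\phi_i\in E$, with eigenvalues $\lambda_i$.

We identify $H\otimes L^2(\A)$ with $L^2(\R^m/\Z^m,H)$ by sending $\phi\otimes a$ to the function $x\mapsto\phi\,\alpha_x(a)$. This map is unitary, because it sends $\phi\otimes U^k$ to $e^{2\pi ik\cdot x}\phi U^k$. Under the identification,
\[
(\eta a)(x)=\eta(x)\alpha_x(a),\qquad ((1\otimes\alpha_y)\eta)(x)=\eta(x+y),\qquad ((W_y\otimes1)\eta)(x)=W_y\,\eta(x-y).
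\]

Choose $r_0$ so that the ball of radius $2r_0$ embeds in the torus. Fix a smooth function $\chi\ge0$ supported in the unit ball, with $\int\chi^2=1$, and put $\chi_r(x)=r^{-m/2}\chi(x/r)$. For $r\le r_0$, define
\[
v:H\to H\otimes L^2(\A),\qquad (v\xi)(x)=\chi_r(x)W_x\xi .
\]
This is an isometry commuting with the right action of $\A$. It follows that
\[
v\xi=\sum_i\phi_i\otimes\langle\xi_i,\xi\rangle,\qquad\text{where}\quad \xi_i=v^*(\phi_i\otimes1)=\int\chi_r(x)W_{-x}\phi_i\,dx\in E.
\]
The identity $v^*v=1$ says that the operators $\xi_i\langle\xi_i,\cdot\,\rangle$ sum strongly to $1$. Taking the trace, we get
\begin{equation}\label{parseval}
\sum_i\|T\xi_i\|_2^2=\|T\|_2^2\quad(T\in B),\qquad\text{and in particular}\quad \sum_i\|\xi_i\|_2^2=\rk\,E.
\end{equation}

\begin{lemma}\label{intertwine}
If $r\le r_0$ and $\|F\|\le r^{-2}$, then for all $y\in\R^m$,
\[
\|(1\otimes\alpha_y)v-vW_y\|\le C|y|/r,\qquad \|(W_y\otimes1)v-v\|\le C|y|/r.
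\]
\end{lemma}
\begin{proof}
This is trivial for $|y|\ge r$. For $|y|\le r$, the two differences send $\xi$ to the functions
\[
\chi_r(x+y)W_{x+y}\xi-\chi_r(x)W_xW_y\xi,\qquad \chi_r(x-y)W_yW_{x-y}\xi-\chi_r(x)W_x\xi,
\]
which are supported in $|x|\le2r$. Now use \eqref{holonomy} and $\|\chi_r(\cdot+y)-\chi_r\|_{L^2}\le C|y|/r$.
\end{proof}

\begin{proposition}\label{covariant}
There are constants $c_0$ and $C$, independent of $E$ and $\nabla$, with the following property. If $r\le r_0$, $\|F\|\le r^{-2}$ and $0<s\le c_0r$, then
\[
\|T\|\le2\,\kappa(1/s)^{1/2}\,\|T\|_2+Cs\,\|\nabla T\|,\qquad T\in B.
\]
\end{proposition}
\begin{proof}
The operator $X=vTv^*$ has norm $\|T\|$. It is the infinite matrix with entries $x_{il}=\langle\xi_i,T\xi_l\rangle\in\A$, and $\sum\|x_{il}\|_2^2=\|T\|_2^2$ by \eqref{parseval}. Conjugation by $1\otimes\alpha_y$ applies $\alpha_y$ to each entry; call the result $\alpha_y(X)$. By Lemma \ref{intertwine},
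\[
\|\alpha_y(X)-X\|\le\|W_yTW_y^*-T\|+C\frac{|y|}r\|T\|\le C|y|\big(\|\nabla T\|+r^{-1}\|T\|\big).
\]
Choose a Schwartz function $\psi$ such that $\hat\psi$ is supported in the unit ball and $|\hat\psi|\le\hat\psi(0)=1$. Put $X_s=\int\psi(y)\,\alpha_{sy}(X)\,dy$. Then
\[
\|X-X_s\|\le Cs\big(\|\nabla T\|+r^{-1}\|T\|\big).
\]
The entries of $X_s$ have frequencies $|k|\le1/s$, and $L^2$ norms at most $\|x_{il}\|_2$. The squared norm of an operator matrix is at most the sum of the squared norms of its entries. Hence $\|X_s\|^2\le\kappa(1/s)\|T\|_2^2$. For small $c_0$, the term $Csr^{-1}\|T\|$ is absorbed on the left.
\end{proof}

\subsection{Compactness under curvature bounds}
\begin{proposition}\label{compact}
For any $\Theta$, a sequence of pairs $(E,\nabla)$ along which $\rk\,E$ and each of the norms $\|\nabla^lF\|$, $l\ge0$, are bounded has a convergent subsequence.
\end{proposition}
\begin{proof}
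All constants in this proof are uniform along the sequence. Fix $r\le r_0$ with $\|F\|\le r^{-2}$.

We first extract a finite frame. The second inequality of Lemma \ref{intertwine} shows that $\|(\nabla_j\otimes1)v\|\le C$. Therefore
\[
\sum_i\lambda_i\,\|\langle\xi_i,\xi\rangle\|_2^2=\sum_j\|(\nabla_j\otimes1)v\xi\|^2\le C\|\xi\|_2^2.
\]
So there is a uniform $\Lambda\geq1$ such that
\[
\tfrac12\le G:=\sum_{\lambda_i\le\Lambda}\xi_i\langle\xi_i,\cdot\,\rangle\le1 .
\]

The number of terms in this sum is bounded. To see this, let $\xi_i'$ be the vectors built with the radius $r'=\min(r_0,\frac12\Lambda^{-1/2})$. If $\lambda_i\le\Lambda$ and $|x|\le r'$, then $\|W_{-x}\phi_i-\phi_i\|_2\le|x|\sqrt{\lambda_i}\le\frac12$. Hence $\|\xi_i'\|_2\ge\frac12\int\chi_{r'}$, and \eqref{parseval} bounds the number of such $i$. After adding zero vectors, we may assume that this number is a fixed integer $J$.

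Next we bound derivatives, for $\lambda_i\le\Lambda$. The commutator of $\lap_0$ with $\nabla^l$ has order at most $l$, and its coefficients are covariant derivatives of $F$. Thus
\[
\|\nabla^{l+1}\phi_i\|_2^2=(\lap_0\nabla^l\phi_i,\nabla^l\phi_i)\le C_l\sum_{l'\le l}\|\nabla^{l'}\phi_i\|_2^2,
\]
and all the norms $\|\nabla^l\phi_i\|_2$ are bounded. Similarly, $[\nabla^l,\nabla_x]$ has order $l-1$. Duhamel's formula and induction on $l$ then bound $\|\nabla^lW_x\phi_i\|_2$ for $|x|\le r$, and hence $\|\nabla^l\xi_i\|_2$.

Each Fourier coefficient of $\langle\xi,\eta\rangle$ is at most $\|\xi\|_2\|\eta\|_2$ in absolute value. Applying this after the Leibniz rule shows that the elements $\langle\nabla^l\xi_i,\nabla^{l'}\xi_{i'}\rangle$ are bounded in $\A$. Consequently all covariant derivatives of $G$, and of $G^{-1/2}$, are bounded in operator norm.

Put $\eta_i=G^{-1/2}\xi_i$. The map $\xi\mapsto(\langle\eta_i,\xi\rangle)_i$ is a unitary isomorphism of $E$ onto $q'\A^J$, where $q'=(\langle\eta_i,\eta_{i'}\rangle)$. It carries $\nabla_j$ to $q'\partial_j+(\langle\eta_i,\nabla_j\eta_{i'}\rangle)$. All these matrices are bounded in $M_J(\A)$, so they converge along a subsequence. The projections $q'$ are then conjugate to their limit by unitaries tending to $1$ in $M_J(\A)$. This proves the proposition.
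\end{proof}

\subsection{Estimates along the flow}
Short time existence for \eqref{flowB} follows from the usual gauge fixing \cite[\S6.3]{DK}. Write $\nabla=\nabla^0+a$ and $\zeta=\sum_j[\nabla^0_j,a_j]$, and add $[\nabla_k,\zeta]$ to the right side of \eqref{flowB}. The result is a semilinear heat equation for $a$. It is solved by a contraction argument in the Sobolev spaces of $B$, which are Banach algebras in order above $m/2$. Conjugation by the unitary solution of $\dot u=u\zeta$ then gives a smooth solution of \eqref{flowB}. Along any solution,
\begin{equation}\label{dissipation}
\frac d{dt}\,\cY=-4\sum_k\|\partial_t\nabla_k\|_2^2 .
\end{equation}

The next lemma is an operator version of the derivative estimates of Bernstein and Shi \cite{Shi}.

\begin{lemma}\label{shi}
If a solution of \eqref{flowB} satisfies $\|F\|\le r^{-2}$ on $[t_1-r^2,t_1]$, then $\|\nabla^lF(t_1)\|\le C_lr^{-2-l}$, where $C_l$ depends only on $l$ and $m$.
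\end{lemma}
\begin{proof}
Let $\square X=\partial_tX-\sum_j[\nabla_j,[\nabla_j,X]]$. The flow reads $\square\nabla_k=0$, and
\[
\square(XY)=(\square X)Y+X\,\square Y-2\sum_j[\nabla_j,X][\nabla_j,Y].
\]
The components of $\nabla^lF$ are iterated commutators of the $\nabla_k$. By induction, $\square\nabla^lF$ is a universal sum of products of components of $\nabla^iF$ and $\nabla^{l-i}F$. Let $Q_l=\sum X^*X$, summed over the components $X$ of $\nabla^lF$, and put $f_l=\|Q_l\|^{1/2}$. Then, as operators,
\[
\square Q_l\le-2Q_{l+1}+Cf_l\sum_{i=0}^lf_if_{l-i}.
\]
These inequalities are invariant under scaling, so we may take $r=1$ and the time interval $[0,1]$.

Suppose that $f_0,\dots,f_{l-1}$ are bounded on $[\tau,1]$, with $\tau<1$, and put $Q=(t-\tau)Q_l+Q_{l-1}$. Then
\[
\square Q\le C(t-\tau)(f_l^2+f_l)+C\le C\|Q\|+C .
\]
Apply Lemma \ref{maxprinciple} with the automorphisms $X\mapsto W_xXW_x^*$. It shows that the upper left Dini derivative of $\|Q\|$ is at most $C\|Q\|+C$. By Gronwall's lemma $\|Q\|$ is bounded, so $f_l$ is bounded on $[(1+\tau)/2,1]$. The lemma follows by induction.
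\end{proof}

\begin{lemma}\label{noconcentration}
Let $m\le7$ and let $\Theta$ be generic. There is a constant $C_0$, independent of the module, with the following property. If a solution of \eqref{flowB} satisfies $\|F\|\le r^{-2}$ on $[t_1-r^2,t_1]$, with equality at $t_1$, then
\[
r^{-2}\le C_0\big(1+\cY(t_1)^8\big).
\]
\end{lemma}
\begin{proof}
We may assume that $r\le r_0$. By Lemma \ref{shi}, $\|\nabla F(t_1)\|\le Cr^{-3}$. Apply Proposition \ref{covariant} to each $F_{jk}(t_1)$, with $s=\epsilon r$:
\[
r^{-2}\le C\,\kappa(1/\epsilon r)^{1/2}\,\cY^{1/2}+C\epsilon r^{-2}.
\]
Fix $\epsilon\le c_0$ so that the last term is at most $r^{-2}/2$. Since $m/2<15/4$, we have $\kappa(N)\le CN^{15/4}$ for $N\geq1$. Hence $1\le Cr^{1/8}\cY^{1/2}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
(i) Consider a solution on a maximal interval $[0,T)$, and fix $0<t_*<T$. Choose a number $K$ larger than $1/t_*$, than $C_0(1+\cY(0)^8)$, and than the maximum of $\|F\|$ on $[0,t_*]$. Suppose that $\|F\|$ reaches the value $K$, for the first time at $t_1$. Then Lemma \ref{noconcentration} with $r^{-2}=K$ contradicts \eqref{dissipation}. So $\|F\|<K$ on $[0,T)$, and Lemma \ref{shi} bounds all the norms $\|\nabla^lF\|$.

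It follows that all covariant derivatives of $\partial_t\nabla$ are bounded. If $T$ were finite, integration in time and induction on the order would bound all derivatives of $\nabla(t)-\nabla(0)$ with respect to $\nabla(0)$. The connections would converge smoothly as $t\to T$, and the solution would extend. Hence $T=\infty$.

The right side of \eqref{dissipation} is integrable in time and has bounded derivative, so it tends to zero. Proposition \ref{compact} gives convergent subsequences, and their limits are Yang--Mills.

(ii) A Yang--Mills connection is a solution of \eqref{flowB} that is constant in time. Lemma \ref{noconcentration} bounds $\|F\|$, Lemma \ref{shi} bounds its derivatives, and Proposition \ref{compact} applies.

(iii) By (i), any connection can be replaced by a Yang--Mills connection on the same module with no larger energy. Apply this to a minimizing sequence, and use (ii) to obtain a minimizer. In the same way, any sequence of modules of rank at most $R$ carrying connections with $\cY\le R$ has a subsequence of isomorphic modules. This proves the finiteness.
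\end{proof}

\subsection{Dimensions eight and above}
We use the following results. Elliott \cite{El} identified $K_0(A_\Theta)$ with $\bigwedge^{ev}\Z^m$ in such a way that the Chern character of $\mu$ is $e^{\iota(\Theta)}\mu$, where $\iota$ denotes contraction. Suppose that $\mu$ is a pure spinor for the Clifford action of $\R^m\oplus(\R^m)^*$, and that the scalar part of $e^{\iota(\Theta)}\mu$ is positive. Then $e^{\iota(\Theta)}\mu=\rho\,e^\beta$ for a number $\rho>0$ and a two form $\beta$. By a theorem of Astashkevich and Schwarz \cite[Theorem 1.1]{AS}, $\mu$ is the class of a module of rank $\rho$ with a connection of constant curvature $2\pi i\beta$. Such a connection is Yang--Mills, and $\cY=\rho\|F\|^2$.

We find suitable classes $\mu$ by a correspondence with homogeneous dynamics in the manner of Dani \cite{Dani}.

\begin{lemma}\label{small}
Let $m\ge3$. For almost every $\Theta$ the following holds. Given $\delta>0$ and a two form $\beta$, there are $t_n\to\infty$, $\delta_n\to\delta$, $\beta_n\to\beta$, and modules of rank $\delta_ne^{-mt_n/4}$ with connections of constant curvature $2\pi ie^{t_n}\beta_n$.
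\end{lemma}
\begin{proof}
Let $G$ be the image of the identity component of ${\rm Spin}(m,m)$ in $GL(\bigwedge^{ev}\R^m)$. It is a connected simple Lie group with finite centre. The stabilizer $G_\Z$ of $\bigwedge^{ev}\Z^m$ is a lattice in $G$ \cite{BHC}. The group $G$ contains the operators $e^{\iota(\Theta)}$, the exterior multiplications by $e^\beta$, and the one parameter group $g_t$ which acts on $\bigwedge^{2j}$ by $e^{t(m/4-j)}$.

By Moore's theorem \cite{Moore}, $g_t$ is ergodic on $G/G_\Z$. So for almost every $g$, the orbit $g_tgG_\Z$ accumulates at every point as $t\to+\infty$. Almost every $g$ can be written as $e^{\beta'}z\,e^{\iota(\Theta)}$, with $z$ commuting with $g_t$, and in these coordinates Haar measure is equivalent to a product measure. Since
\[
g_tg=e^{e^{-t}\beta'}z\;g_te^{\iota(\Theta)},
\]
the accumulation property depends only on $\Theta$. By Fubini's theorem, it holds for $g=e^{\iota(\Theta)}$ and almost every $\Theta$.

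Fix such a $\Theta$, and choose $\tau$ with $e^{m\tau/4}=\delta$. There are $t_n\to\infty$ and $\gamma_n\in G_\Z$ such that $g_{t_n}e^{\iota(\Theta)}\gamma_n\to e^\beta g_\tau$. The classes $\mu_n=\gamma_n1$ are integral pure spinors, and $g_{t_n}e^{\iota(\Theta)}\mu_n\to\delta e^\beta$. For large $n$, the left side is a pure spinor with positive scalar part. It therefore equals $\delta_ne^{\beta_n}$, with $\delta_n\to\delta$ and $\beta_n\to\beta$. Hence
\[
e^{\iota(\Theta)}\mu_n=\delta_ne^{-mt_n/4}\exp(e^{t_n}\beta_n),
\]
and the theorem of Astashkevich and Schwarz provides the modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Fix $\beta\ne0$ in Lemma \ref{small}. The ranks tend to zero and $\|F\|\to\infty$, while for large $n$,
\[
\cY\le C\delta\,e^{(2-m/4)t_n}\le C\delta,
\]
because $m\ge8$. Let $\delta\to0$ and take a diagonal sequence.
\end{proof}

\begin{remark}
The same modules show that the exponent in Theorem \ref{bernstein} is optimal for almost every $\Theta$, in every dimension $m\ge3$. Apply Proposition \ref{covariant} to $T=1$, with $r^{-2}=\|F\|$ and $s=c_0r$. This gives $1\le4\,\kappa(1/c_0r)\,\rk\,E$. In Lemma \ref{small} the rank is comparable to $r^{m/2}$, so $\kappa(N)\ge cN^{m/2}$ along a sequence $N\to\infty$.
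\end{remark}

\end{document}
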